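# A short elementary proof of Johnston's theorem on translated chemical reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnston's theorem describes the positive steady states of a mass action system that has a weakly reversible, resolvable translation with both deficiencies zero. We give a short, self-contained proof. The hardest ingredient, a generalization of Birch's theorem, was previously proved by Brouwer degree, by differential topology, or by Hadamard's global inversion theorem. We obtain it from a one-line inequality by minimizing a sum of squares. We also settle the theorem's assertion about ideals. It holds in the polynomial ring for proper translations. For improper translations it can fail there, but it holds after inverting one polynomial that is positive on the positive orthant.

## 1. Introduction

The main theorem of Johnston [J, Theorem 4.1] has five claims; we use the numbering of the arXiv version. Claims 1–3 describe the steady states by explicit binomials and parametrize them. Claim 4 gives a sign condition for exactly one steady state in each compatibility class. Claim 5 gives a sign condition for multistationarity.

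### Previous proofs

Johnston's proof uses four lemmas on translations, with separate treatments of the proper and improper cases. It quotes the matrix-tree theorem and four results of Müller and Regensburger [MR1, Propositions 2.20, 2.21, 3.2 and Theorem 3.10]. The last of these, the *generalized Birch theorem*, contains the whole difficulty of claim 4. I know of three proofs of it:

- Müller and Regensburger [MR1] use Brouwer degree, and assume a positive conservation law.
- Craciun, Müller, Pantea and Yu [CMPY] use differential topology. They remove that assumption and weaken the sign condition.
- Müller, Hofbauer and Regensburger [MHR] use Hadamard's global inversion theorem and an analysis of properness along rays. They obtain the result, also without the conservation law, from a complete characterization of bijectivity.

Later work treats complex balancing by linear algebra [MR2], gives graph conditions for resolvability [J2], and extends the translation method [TJ, JMP].

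### What is new

1. **An elementary proof of the generalized Birch theorem** (Lemma 2). Its only tools from analysis are that a continuous function on a compact set has a minimum, and that the derivative vanishes at an interior minimum. It needs no degree theory, inverse function theorem, polyhedral geometry or oriented matroid duality. This is the main simplification.
2. **One short argument for proper and improper translations.** We keep Johnston's idea of state-dependent rate constants. The comparison of the original and translated systems is reduced to the single observation (∗) in Section 4.
3. **The statement about ideals.** Claims 1–2 are worded in terms of the steady state ideal, while the argument in [J] compares positive zero sets. Section 5 proves equality of the ideals, in the polynomial ring for proper translations and after inverting a positive polynomial in general. It also shows that claims 1–2, read literally in the polynomial ring, are false for some improper translations.

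Sections 3 and 4 prove all five claims for positive steady states, which is everything that the proof in [J] addresses. Our proofs rely on no result from the reaction network literature. Classical arguments are credited and written out.

## 2. Definitions and statement

We write $x^a=\prod_i x_i^{a_i}$ and $|x|$ for the Euclidean norm. Logarithms, quotients and the sign map $\sigma$ act on vectors coordinatewise.

**Networks.** A reaction network is a finite set $R$ of reactions $e\colon a_e\to b_e$, with $a_e\ne b_e$ in $\mathbb Z_{\ge0}^m$. For rate constants $k\in\mathbb R_{>0}^R$, its mass action system is
$$\dot x=f_k(x)=\sum_{e\in R}k_e\,x^{a_e}(b_e-a_e).$$
Let $E_k$ be the set of zeros of $f_k$ in $\mathbb R^m_{>0}$. The *steady state ideal* $I_k\subseteq\mathbb R[x]$ is generated by the entries of $f_k$. Put $S=\operatorname{span}\{b_e-a_e\}$. The *compatibility classes* are the sets $(p+S)\cap\mathbb R^m_{>0}$ with $p\in\mathbb R^m_{>0}$.

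**Translations.** A *strong translation* [J, Definitions 4.1 and 4.2] is a directed graph with vertex set $V$ and edge set $R$ whose connected components, called *linkage classes*, are strongly connected. The edge $e$ runs from $e^-$ to $e^+$. Each vertex $v$ carries a stoichiometric complex $z_v$ and a kinetic complex $y_v$, subject to three conditions:

- $z_{e^+}-z_{e^-}=b_e-a_e$ for every $e$;
- reactions with the same reactant $a_e$ have the same tail $e^-$;
- $y_v=a_e$ for some edge $e$ leaving $v$.

In Johnston's notation, we have identified reactions through $h_1$, and $h_2$ is the map $a_e\mapsto e^-$.

Write $u\sim v$ if $u$ and $v$ lie in the same linkage class. Let $\varepsilon_v$ be the standard basis vectors of $\mathbb R^V$, and put
$$U=\operatorname{span}\{\varepsilon_u-\varepsilon_v:u\sim v\}.$$
This is the image of the incidence matrix. Let $Z$ and $Y$ be the matrices with columns $z_v$ and $y_v$. The *kinetic-order subspace* is $\tilde S=YU$. The two deficiencies are
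$$\tilde\delta=\dim(U\cap\ker Z),\qquad \tilde\delta_K=\dim(U\cap\ker Y).$$

For edge weights $w\in\mathbb R^R_{>0}$, define the matrix $A(w)$ by
$$A(w)\psi=\sum_e w_e\,\psi_{e^-}(\varepsilon_{e^+}-\varepsilon_{e^-})\in U\qquad(\psi\in\mathbb R^V).$$
Put $x^Y=(x^{y_v})_{v\in V}$. A positive point $x$ is *$w$-balanced* if $A(w)x^Y=0$.

The weight of a set of edges is the product of their weights. The *tree constant* $K_v(w)$ is the total weight of the spanning trees of the linkage class of $v$ that are directed towards $v$. It is positive, by strong connectivity.

**Resolvability.** Put $d_e=a_e-y_{e^-}$. The edge $e$ is *proper* if $d_e=0$, and the translation is *proper* if all its edges are. Call the translation *resolvable* if, for each $e$, one can write
$$d_e=\sum_j c_j(y_{u_j}-y_{v_j}),\qquad u_j\sim v_j,\quad c_j\in\mathbb Q,\tag{1}$$
in such a way that
$$\alpha_e(w)=\prod_j\left(\frac{K_{u_j}(w)}{K_{v_j}(w)}\right)^{c_j}\tag{2}$$
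depends only on the weights of proper edges. For a proper edge we take the empty sum, so $\alpha_e=1$.

This covers both cases of Johnston's theorem: strong proper translations, and strongly resolvable improper translations [J, Definition 4.7]. In the latter case the $c_j$ are coordinates of an integer vector in a basis of integer vectors, so they are automatically rational.

The *translated system* is
$$\dot x=\tilde f_k(x)=ZA(\tilde k)\,x^Y,\qquad \tilde k_e=k_e\,\alpha_e(k).$$
Its *complex balanced steady states* are the $\tilde k$-balanced points. Let $J_k\subseteq\mathbb R[x]$ be generated by the binomials
$$K_u(\tilde k)\,x^{y_v}-K_v(\tilde k)\,x^{y_u},\qquad u\sim v.\tag{3}$$

**Theorem.** *Suppose a network has a resolvable strong translation with $\tilde\delta=\tilde\delta_K=0$. In claims 1–4, let $k\in\mathbb R^R_{>0}$ be arbitrary.*

1. *The set $E_k$ is nonempty and is the positive zero set of a binomial ideal.*
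2. *This ideal can be taken to be $J_k$. If the translation is proper, then $I_k=J_k$. In general, $qI_k\subseteq J_k$ and $qJ_k\subseteq I_k$ for some polynomial $q$ that is positive on $\mathbb R^m_{>0}$.*
3. *The set $E_k$ is the set of complex balanced steady states of the translated system. For any $x^*\in E_k$,*
$$E_k=\{x\in\mathbb R^m_{>0}:\log x-\log x^*\in\tilde S^\perp\}.$$
4. *If $\sigma(S)=\sigma(\tilde S)$, then each compatibility class contains exactly one point of $E_k$.*
5. *If $\sigma(S)\cap\sigma(\tilde S^\perp)\neq\{0\}$, then for some $k$ some compatibility class contains more than one point of $E_k$.*

In claim 3, Johnston writes $\tilde S$ as the span of all $a_e-a_{e'}$ for which $e$ and $e'$ lie in the same linkage class of the translation. This is the same space, because $d_e\in\tilde S$ by (1). In claim 4 he also assumes $(+,\dots,+)\in\sigma(S^\perp)$. As in [CMPY, MHR], that assumption is not needed.

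## 3. Two lemmas

The first lemma is classical. We give the usual bijective argument from Markov chain theory (see [FW, Chapter 6]), followed by the maximum principle.

**Lemma 1.** *Let $w\in\mathbb R^R_{>0}$ and $\psi\in\mathbb R^V$. Then $A(w)\psi=0$ if and only if $\theta_v=\psi_v/K_v(w)$ is constant on each linkage class.*

*Proof.* Fix $v$. Consider the spanning subgraphs of its linkage class in which each vertex has exactly one outgoing edge and there is a single cycle, passing through $v$.

Deleting the edge that leaves $v$ gives a tree directed towards $v$. Deleting instead the cycle edge $e$ that enters $v$ gives a tree directed towards $e^-$. Conversely, any such tree together with any such edge forms one of these subgraphs. Computing their total weight in both ways gives
$$K_v(w)\sum_{e^-=v}w_e=\sum_{e^+=v}w_eK_{e^-}(w).$$
Hence
$$(A(w)\psi)_v=\sum_{e^+=v}w_eK_{e^-}(w)\,(\theta_{e^-}-\theta_v).\tag{4}$$
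This vanishes if $\theta$ is constant on linkage classes.

Conversely, suppose $A(w)\psi=0$, and let $v$ maximize $\theta$ on a linkage class. By (4), every vertex with an edge to $v$ is also a maximizer. By strong connectivity, so is every vertex of the class. ∎

**Lemma 2 (generalized Birch theorem).** *Let $S,T\subseteq\mathbb R^m$ be subspaces with $\sigma(S)=\sigma(T)$. Let $p\in\mathbb R^m_{>0}$ and $\xi\in\mathbb R^m$. Then $\Omega=(p+S)\cap\mathbb R^m_{>0}$ contains exactly one point $x$ with $\log x-\xi\in T^\perp$.*

*Proof.* Let $P$ be the orthogonal projection onto $T$. We must show that
$$g(x)=P(\log x-\xi)$$
has exactly one zero in $\Omega$.

For each of the finitely many sign vectors of $T$, choose a representative $t\in T$ whose nonzero entries have absolute value at least $1$. Let $M$ bound the norms of these representatives. If $\eta\in\mathbb R^m$ has the same signs as a representative $t$, then
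$$|\eta|\le\sum_i|\eta_i|\le t\cdot\eta=t\cdot P\eta\le M|P\eta|.\tag{5}$$
For $x,x'\in\Omega$, the vector $\log x-\log x'$ has the same signs as $x-x'\in S$. So (5) applies to it:
$$|\log x-\log x'|\le M\,|g(x)-g(x')|.\tag{6}$$
In particular, $g$ has at most one zero in $\Omega$.

By (6), the nonempty set $\{x\in\Omega:|g(x)|\le|g(p)|\}$ is a closed subset of the compact set
$$\{x\in\mathbb R^m_{>0}:|\log x-\log p|\le2M|g(p)|\}.$$
Therefore $|g|^2$ attains its minimum over $\Omega$ at some point $x$. Since $g(x)\in T$, there is $s\in S$ with the same signs as $g(x)$. The point $x+\lambda s$ lies in $\Omega$ for small $|\lambda|$, so
$$0=\frac12\,\frac{d}{d\lambda}\Big|_{\lambda=0}|g(x+\lambda s)|^2=g(x)\cdot P(s/x)=\sum_i\frac{g_i(x)\,s_i}{x_i}.$$
Every term with $g_i(x)\ne0$ is positive, and the other terms vanish. Hence $g(x)=0$. ∎

Comparing the signs of $x-x'$ and $\log x-\log x'$ is the standard route to uniqueness [HJ, MR1]. Minimizing a squared residual is familiar from textbook proofs of the local inverse function theorem [Sp]. Inequality (5) makes the sign comparison quantitative, and this lets the minimization work globally.

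**Remark (not used below).** The same proof gives the more general theorem of [CMPY]. There $\dim S=\dim T$, and each sign vector of $S$ arises from one of $T$ by replacing some entries, possibly none, with zeros. Inequality (5) still holds whenever $\sigma(\eta)\in\sigma(S)$. So the linear map $s\mapsto P(s/x)$ from $S$ to $T$ is injective, and hence onto. In the last step, choose $s$ with $P(s/x)=g(x)$.

## 4. Proof of the theorem: positive steady states

**Claims 1–3.** Following Johnston, put $\kappa_e(x)=k_ex^{d_e}$. Then
$$f_k(x)=ZA(\kappa(x))\,x^Y.\tag{7}$$
Since $\tilde\delta=0$, the map $Z$ is injective on $U$. So $x\in E_k$ if and only if $x$ is $\kappa(x)$-balanced. Now observe:

> (∗) If $x$ is $w$-balanced for some positive $w$ that agrees with $k$ on the proper edges, then $\kappa(x)=\tilde k$.

Indeed, Lemma 1 gives $x^{y_u-y_v}=K_u(w)/K_v(w)$ for $u\sim v$. By (1), (2) and resolvability, $x^{d_e}=\alpha_e(w)=\alpha_e(k)$.

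Both $\kappa(x)$ and $\tilde k$ agree with $k$ on the proper edges. By (∗), if $x$ is balanced for either of them, then they are equal. Thus $E_k$ is exactly the set of $\tilde k$-balanced points. By Lemma 1, this is the positive zero set of the binomials (3).

Taking logarithms, we find that $x\in E_k$ if and only if
$$(Yc)\cdot\log x=c\cdot\log K(\tilde k)\qquad\text{for all }c\in U.$$
Since $\tilde\delta_K=0$, the map $Y\colon U\to\tilde S$ is an isomorphism. The right side is therefore a linear function of $Yc$, say $(Yc)\cdot\xi$. Hence
$$E_k=\{x\in\mathbb R^m_{>0}:\log x-\xi\in\tilde S^\perp\}.$$
This set is nonempty, and $\xi$ may be replaced by $\log x^*$ for any $x^*\in E_k$.

**Claim 4.** Apply Lemma 2 with $T=\tilde S$.

**Claim 5.** We use the standard two-point construction (compare [MR1, Proposition 3.2]), applied directly to the original network. Take nonzero $s\in S$ and $\eta\in\tilde S^\perp$ with the same signs. Define positive vectors $x$ and $x'$ by
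$$x_i=\begin{cases}s_i/(\exp(\eta_i)-1)&\text{if }\eta_i\ne0,\\[2pt]1&\text{if }\eta_i=0,\end{cases}\qquad x_i'=x_i\exp(\eta_i).$$
Then $x'-x=s$, so these are distinct points of one compatibility class. Let $\mathbf 1$ be the all-ones weight vector, and choose $k_e=K_{e^-}(\mathbf 1)\,x^{-a_e}$. By Lemma 1,
$$f_k(x)=ZA(\mathbf 1)K(\mathbf 1)=0.$$
So $x\in E_k$. Since $\log x'-\log x=\eta\in\tilde S^\perp$, claim 3 gives $x'\in E_k$. ∎

## 5. The steady state ideal

### Proof of the ideal assertions in claim 2

Choose a root in each linkage class. With $\theta_v=\psi_v/K_v(w)$, let $\Delta(w,\psi)$ list the differences $\theta_v-\theta_r$, where $v$ is a non-root vertex and $r$ is the root of its class. Identity (4) gives
$$ZA(w)\psi=B(w)\,\Delta(w,\psi)\tag{8}$$
for a matrix $B(w)$ whose entries are polynomials in $w$.

For $w>0$, the vector $\Delta(w,\psi)$ takes every value as $\psi$ ranges over $\mathbb R^V$. By Lemma 1 and $\tilde\delta=0$, the left side of (8) vanishes only when $\Delta=0$. So $B(w)$ is injective and has the left inverse $(B^{\mathsf T}B)^{-1}B^{\mathsf T}$.

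**The proper case.** For any resolvable translation, take $w=\tilde k$ and $\psi=x^Y$ in (8). Then $B$ and its left inverse are constant matrices. So the entries of $\tilde f_k$ generate the same ideal of $\mathbb R[x]$ as those of $\Delta(\tilde k,x^Y)$, namely $J_k$. If the translation is proper, then $f_k=\tilde f_k$, and so $I_k=J_k$.

**The general case.** Let $\mathcal O$ be the ring of rational functions that can be written with a denominator positive on $\mathbb R^m_{>0}$. Every element of $\mathcal O$ that is positive on $\mathbb R^m_{>0}$ is a unit. This applies to monomials, to $K_v(\kappa(x))$, and to $\det(B^{\mathsf T}B)$ evaluated at $\kappa(x)$. By (7) and (8), the entries of $\Delta(\kappa(x),x^Y)$ therefore generate $I_k\mathcal O$.

We now repeat (∗) with congruences. Let $(\mathfrak a,w)$ be either $(I_k\mathcal O,\kappa(x))$ or $(J_k\mathcal O,\tilde k)$. In both cases,
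$$x^{y_u-y_v}\equiv K_u(w)/K_v(w)\pmod{\mathfrak a}\qquad(u\sim v).$$
Fix $e$, and let $N\ge1$ be a common denominator of the $c_j$ in (1). Then
$$(x^{d_e})^N\equiv\alpha_e(w)^N=\alpha_e(k)^N\pmod{\mathfrak a}.$$
The difference of the two outer terms factors as
$$\bigl(x^{d_e}-\alpha_e(k)\bigr)\sum_{i=0}^{N-1}x^{id_e}\,\alpha_e(k)^{N-1-i}.$$
The sum is positive, hence a unit. So $\kappa(x)\equiv\tilde k$, and therefore $f_k\equiv\tilde f_k\pmod{\mathfrak a}$.

This holds for both choices of $\mathfrak a$, so $I_k\mathcal O=J_k\mathcal O$. Express the finitely many generators of each ideal in terms of those of the other, and take $q$ to be a common positive denominator. This completes the proof of the theorem. ∎

### The factor $q$ cannot be omitted

In [PDSC], having toric steady states requires $I_k$ itself to be a binomial ideal. For improper translations, the hypotheses of the theorem do not imply this. Consider the following network and translation.

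| $e$ | reaction | translated edge | $k_e$ |
|---|---|---|---|
| 1 | $0\to X_1$ | $0\to X_1$ | 1 |
| 2 | $2X_1\to X_1$ | $X_1\to0$ | 1 |
| 3 | $0\to X_2$ | $0\to X_2$ | 3 |
| 4 | $X_2\to0$ | $X_2\to0$ | 2 |
| 5 | $X_1+X_2\to X_1+X_3$ | $X_2\to X_3$ | 1 |
| 6 | $X_3\to0$ | $X_3\to0$ | 1 |

Give the vertices $0,X_1,X_2,X_3$ the kinetic complexes $0,2X_1,X_2,X_3$. The graph is strongly connected. Both lists of complexes are affinely independent, so $\tilde\delta=\tilde\delta_K=0$.

Only edge 5 is improper, and $d_5=\tfrac12(y_{X_1}-y_0)$. The relevant tree constants are
$$K_{X_1}(w)=w_1w_6(w_4+w_5),\qquad K_0(w)=w_2w_6(w_4+w_5).$$
Thus $\alpha_5(w)=(w_1/w_2)^{1/2}$ does not depend on $w_5$, and the translation is strongly resolvable in Johnston's sense.

The vector field
$$f_k=(1-x_1^2,\;\;3-2x_2-x_1x_2,\;\;x_1x_2-x_3)$$
vanishes at $(1,1,1)$ and at $(-1,3,-3)$. A binomial that vanishes at the first point is a scalar multiple of some $x^\mu-x^\nu$. If it also vanishes at the second point, then it vanishes at the coordinatewise square $(1,9,9)$. But $f_k(1,9,9)=(0,-24,0)$. So $I_k$ is not generated by binomials, and in particular $I_k\ne J_k$.

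The same argument applies to Laurent binomials, so inverting the variables alone would not be enough.
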